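\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Multi-fermion Green functions of the Schwinger Model in momentum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two Ward identities of the Schwinger Model close the Dyson-Schwinger equation for the 4-fermion Green function, but the resulting integral equation has not been solved in momentum space. We solve it, together with its analogues for any number $2n$ of fermion legs, in all instanton sectors. Under a sharp growth condition the hierarchy has exactly one free constant for each nonzero instanton number. The solution is a finite-dimensional parametric integral built from two explicit weights, and it converges absolutely at all nonexceptional Euclidean momenta. It yields a nonperturbative Nakanishi representation and the exact infrared exponent $2-7n/2$, with a bound on the correction. We also prove that the residue at the Schwinger boson pole factorizes in the $\theta$-vacuum, contrary to an earlier claim.
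\end{abstract}
\maketitle

\section{Introduction}

The Schwinger Model (SM)~\cite{schw} is the electrodynamics of one massless fermion in two dimensions. Its gauge boson has the mass $\mu=e/\sqrt\pi$, its charges are screened~\cite{cks}, and its ground states are $\theta$-vacua with a chiral condensate~\cite{ls}. All these effects can be calculated exactly.

For this reason SM is a natural place to examine the assumptions of nonperturbative methods~\cite{avs}. One assumption is that the Dyson-Schwinger equations, with simple boundary conditions, single out the physical Green functions. Another is that the Nakanishi representation, derived for Feynman graphs~\cite{naka}, remains true for the full functions. Many calculations in Minkowski space rest on the latter~\cite{nir}.

In coordinate space much is known. Fermion correlators with topological effects were obtained by operator and functional methods~\cite{ls,bc,ssz,adam2}, and the Dyson-Schwinger equation for the propagator was checked sector by sector~\cite{adam1}. Rado\.zycki and Namys{\l}owski~\cite{rn} gave the 4-fermion function in the sector $k=0$. Rado\.zycki~\cite{r99} added the sectors $k=\pm1,\pm2$ and identified the instanton terms of the propagator with homogeneous solutions of its equation.

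Less is known in momentum space. In Ref.~\cite{rn} the Ward identities were used to derive a selfconsistent integral equation for the 4-fermion function, which was left unsolved. The infrared behaviour has been established for the propagator~\cite{stam,r08}. The Schwinger boson pole was found in Ref.~\cite{rn} by transforming one coordinate only, and Ref.~\cite{r07} concluded that instantons spoil the factorization of its residue. Even for the Bethe-Salpeter amplitude, Ref.~\cite{r14} notes that no explicit momentum space form is available. The present work settles these questions for any number of fermion legs.

In Section~\ref{s2} we write the selfconsistent equations for all $2n$-fermion functions and determine all their solutions of moderate growth. In Section~\ref{s3} we calculate these solutions in momentum space, derive their Nakanishi representation, and write out the 2- and 4-point cases. Section~\ref{s4} treats the infrared limit and the Schwinger boson pole. The convergence estimates are proved in the appendix.

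\section{Selfconsistent equations for the $2n$-fermion functions}\label{s2}

We first put the equations in a form valid for every $n$ and every sector. We then find their general solution, so that there is no ambiguity about the function to be calculated later.

\subsection{Notation and Definitions}

We work in the Euclidean plane and in the Landau gauge. For a two-vector we put $v^\pm=v^0\pm iv^1$. With $D_\pm=\partial_0\pm i\partial_1$ one has $D_\pm(2\pi x^\pm)^{-1}=\delta^{(2)}(x)$. The Lagrangian is
\begin{equation}
{\cal L}=\sum_{\chi=\pm}\psi^*_\chi\,(D_\chi+ieA^\chi)\,\psi_\chi+\tfrac14F_{\mu\nu}F_{\mu\nu},
\end{equation}
where $\psi_\chi$ and $\psi^*_\chi$ are the chiral components of $\Psi$ and $\overline\Psi\gamma^0$.

A leg $\Psi_i$ is one of these four fields. It has a chirality $\chi_i$, an electric charge $q_i$ ($+1$ for $\psi$, $-1$ for $\psi^*$) and an axial charge $\epsilon_i=q_i\chi_i$. Two legs are {\it conjugate} if they have equal chiralities and opposite charges. We consider
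$$
G_N=\langle\Psi_1(x_1)\cdots\Psi_N(x_N)\rangle,\qquad N=2n,\qquad \sum_iq_i=0,\qquad G_0=1,
$$
with the disconnected parts included. Each component belongs to one instanton sector,
\begin{equation}
k=\tfrac12\sum_i\epsilon_i=\sum_{\chi_i=+}\epsilon_i=\sum_{\chi_i=-}\epsilon_i,\qquad |k|\le n .
\label{k}
\end{equation}
We write $x_{ij}=x_i-x_j$, $M=\mu e^{\gamma_E}/2$, and
\begin{equation}
h(x)=2e^2\!\int\!\frac{d^2p}{(2\pi)^2}\frac{1-e^{ipx}}{p^2(p^2+\mu^2)}=\ln(M|x|)+K_0(\mu|x|).
\end{equation}
This is $-2ie^2\beta$ in the notation of Ref.~\cite{rn}. It is continuously differentiable, and both $h$ and $\nabla h$ vanish at the origin.

The ordinary and chiral Ward identities~\cite{rn,r99} remove a photon leg:
$$
\langle ieA^\chi(x)\,\Psi_1\cdots\Psi_N\rangle=\frac\chi2\sum_j\epsilon_j\,(D_\chi h)(x-x_j)\,G_N .
$$
Inserting this in the Dyson-Schwinger equation for the first leg gives
\begin{equation}
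\Big[D^{x_1}_{\chi_1}+\frac{\epsilon_1}{2}\sum_{j=2}^N\epsilon_j(D_{\chi_1}h)(x_{1j})\Big]G_N={\sum_j}'(-1)^j\delta^{(2)}(x_{1j})\,G_{N-2}.
\label{dsx}
\end{equation}
The primed sum runs over the legs conjugate to the first, and $G_{N-2}$ lacks the legs $1$ and $j$. For the Fourier transform $\widehat G_N$, taken with $e^{-i\sum p_jx_j}$, the same equation reads
\begin{multline}
ip_1^{\chi_1}\widehat G_N-ie^2\epsilon_1\sum_{j=2}^N\epsilon_j\int\!\frac{d^2p'}{(2\pi)^2}\,\frac{p'^{\chi_1}\,\widehat G_N(p_1-p',\dots,p_j+p',\dots)}{p'^2(p'^2+\mu^2)}\\
={\sum_j}'(-1)^j(2\pi)^2\delta^{(2)}(p_1+p_j)\,\widehat G_{N-2}.
\label{dsp}
\end{multline}
The convolution is understood as the transform of the product in (\ref{dsx}). For $N=4$ and $k=0$, after the products of propagators are subtracted, (\ref{dsp}) is the Euclidean form of the selfconsistent equation of Ref.~\cite{rn}. These equations are our starting point, and no functional integral is used below.

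We call a family $\{G_N\}$ {\it admissible} if each $G_N$ is
\begin{enumerate}
\item antisymmetric under permutations of the legs,
\item locally integrable, and continuous where the points are distinct,
\item $o(|x_i|^{1/2})$ when one point $x_i$ tends to infinity, the others being fixed and distinct.
\end{enumerate}
By the first condition, (\ref{dsx}) applies to every leg. Translation and rotation invariance are not assumed.

\subsection{General solution}

Put $G_N=E_NF_N$, where
$$
E_N=\exp\Big[-\tfrac12\sum_{i<j}\epsilon_i\epsilon_jh(x_{ij})\Big].
$$
The function $E_N$ is positive and continuously differentiable. Since (\ref{dsx}) shows that $D_{\chi_1}G_N$ is a measure, the Leibniz rule may be used. If the legs $1$ and $j$ are conjugate, $E_N$ reduces to $E_{N-2}$ at $x_1=x_j$. Therefore (\ref{dsx}) is equivalent to the free equation
\begin{equation}
D^{x_1}_{\chi_1}F_N={\sum_j}'(-1)^j\delta^{(2)}(x_{1j})F_{N-2}.
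\label{free}
\end{equation}
It connects only functions with the same $k$.

Define
$$
\zeta_{ij}=\begin{cases}(x_{ij}^{\chi_i})^{\epsilon_i\epsilon_j},&\chi_i=\chi_j,\\ \chi_i,&\chi_i\ne\chi_j.\end{cases}
$$
As $\zeta_{ji}=-\zeta_{ij}$, the product $(2\pi)^{-n}\prod_{i<j}\zeta_{ij}$ is antisymmetric. For each chirality it contains a Cauchy-Vandermonde determinant. It is therefore a sum of polynomials multiplied by simple poles in disjoint pairs of points, and is locally integrable and tempered.

If the legs 1 and 2 are conjugate, then $\zeta_{1j}\zeta_{2j}=1$ at $x_1=x_2$ for all $j>2$. The poles thus have the residues required by (\ref{free}). We obtain the solutions
\begin{equation}
G_N=c_k\,g_N,\qquad g_N=(-1)^{k(k-1)/2}\frac{M^{k^2}}{(2\pi)^n}\prod_{i<j}\zeta_{ij}\,e^{-\epsilon_i\epsilon_jh(x_{ij})/2},
\label{sol}
\end{equation}
with $c_0=1$ and with the other $c_k$ arbitrary and independent of $N$. When $x_i\to\infty$, Eq.~(\ref{k}) gives, up to nonzero constants,
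\begin{equation}
E_N\sim|x_i|^{1/2-\epsilon_ik},\qquad \Big|\prod\zeta\Big|\sim|x_i|^{\epsilon_ik-1}.
\label{growth}
\end{equation}
Hence $g_N=O(|x_i|^{-1/2})$, and (\ref{sol}) is admissible.

We now show by induction on $n$ that there are no other admissible solutions. Suppose that the lower functions have the form (\ref{sol}). For $|k|<n$ let $F'=(G_N-c_kg_N)/E_N$. For $|k|=n$ there are no conjugate legs, and we let $F'=G_N/E_N$. In both cases $D^{x_i}_{\chi_i}F'=0$ for all $i$, so by Weyl's lemma $F'$ is an entire function of the variables $x_i^{\chi_i}$. By (\ref{growth}) it is $o(|x_i|^{\epsilon_ik})$. Liouville's theorem makes it a polynomial in $x_i^{\chi_i}$ of degree less than $\epsilon_ik$.

There are $n\pm k$ legs with $\epsilon=\pm1$. If $|k|<n$, some leg has $\epsilon_ik\le0$, and so $F'=0$. If $|k|=n$, there are $n$ identical legs of each chirality. Then $F'$ is antisymmetric in each group and has degree at most $n-1$ in each variable. It is a constant multiple of the product of the two Vandermonde determinants, that is, of $\prod\zeta$. This constant defines $c_{\pm n}$. We have proved the following.

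\medskip\noindent{\bf Result 1.} {\it The admissible solutions of the hierarchy (\ref{dsp}) are exactly the families (\ref{sol}). In particular, once the propagator is given, the 4-fermion equation has a unique solution in the sectors $0,\pm1$ and one free constant in each of the sectors $\pm2$.}\medskip

The growth condition is sharp, since $e^{h/2}\sim|x|^{1/2}$ solves the homogeneous equation for $N=2$, $k=0$.

To fix the constants, split the legs into two electrically neutral groups $A$ and $B$, in the sectors $k$ and $k'$. Place $A$ first and translate it by $Z$. By (\ref{k}), the factors $\zeta_{ij}$ joining the groups behave together as $(-1)^{kk'}|Z|^{2kk'}$. The logarithms in $h$ give $(M|Z|)^{-2kk'}$. Consequently
\begin{equation}
G_N=c_{k+k'}\,g_Ag_B\,\Lambda(Z)\exp\Big[-\tfrac12\sum_{i\in A,\,j\in B}\epsilon_i\epsilon_jK_0(\mu|Z+x_{ij}|)\Big].
\label{clu}
\end{equation}
Here $\Lambda$ is a product of powers of $1+x_{ij}^\pm/Z^\pm$. For $|Z|>\max|x_{ij}|$ it has the absolutely convergent expansion
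\begin{equation}
\Lambda(Z)=1+\sum_{a,b\ge0,\ a+b\ge1}\Lambda_{ab}\,(Z^+)^{-a}(Z^-)^{-b}.
\label{lam}
\end{equation}

The cluster property therefore holds if and only if $c_{k+k'}=c_kc_{k'}$. If the two condensates $c_{\pm1}M/2\pi$ are also complex conjugate, then $c_k=e^{ik\theta}$. These are the known $\theta$-vacuum functions~\cite{ls,bc,adam2,r99}, and the choice $c_k=\delta_{k0}$ gives those of Ref.~\cite{rn}. What Result 1 adds is that the list is complete.

\section{Momentum space Green functions}\label{s3}

We now calculate $\widetilde G_N$, defined by $\widehat G_N=(2\pi)^2\delta^{(2)}(\sum p_i)\widetilde G_N$. Every factor in (\ref{sol}) will be written as a superposition of Gaussians. For pure powers this device is familiar from the simplex representation of conformal correlators~\cite{simplex}. Here the weights have to contain the exchange of any number of Schwinger bosons, and the convergence has to be proved after all these exchanges are summed.

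\subsection{Two weight functions}

We call a pair $\ell=(ij)$, $i<j$, a {\it line}, and give it the sign $\eta_\ell=-\epsilon_i\epsilon_j$. Let
\begin{equation}
\nu_+=\tfrac34,\qquad\nu_-=\tfrac14,\qquad f_\pm(u)=u^{-\nu_\pm}\exp\big[\pm\tfrac12K_0(\mu\sqrt u)\big].
\end{equation}
On $\nu$ and $f$, and on $w$ and $\rho$ below, the subscript $\ell$ stands for $\eta_\ell$. Since $\sum_\ell\eta_\ell=n-2k^2$, Eq.~(\ref{sol}) becomes
\begin{equation}
G_N=C_{nk}\,{\cal P}(x)\prod_\ell f_\ell(x_\ell^2),\qquad {\cal P}=\prod_\ell\zeta_\ell\prod_{\eta_\ell=+}x_\ell^+x_\ell^-,
\label{prod}
\end{equation}
where $C_{nk}=(-1)^{k(k-1)/2}c_k(\sqrt M/2\pi)^n$.

All the denominators in ${\cal P}$ cancel, so it is a monomial in the $x_\ell^\pm$. Let $d_\ell\in\{0,1,2\}$ be its degree in the line $\ell$. The factor belonging to this line scales as $|x_\ell|^{b_\ell}$ at large distances and as $|x_\ell|^{a_\ell}$ at small ones, with
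\begin{equation}
b_\ell=d_\ell-2\nu_\ell=\tfrac12q_iq_j,\qquad a_\ell=b_\ell-\tfrac12\eta_\ell=q_iq_j\delta_{\chi_i\chi_j},\qquad\sum_\ell b_\ell=-\frac n2 .
\label{ab}
\end{equation}

Next we expand the exponential in $f_\pm$ and use
$$
u^{-\nu}=\int_0^\infty\frac{ds_0\,s_0^{\nu-1}}{\Gamma(\nu)}e^{-s_0u},\qquad K_0(\mu\sqrt u)=\int_0^\infty\frac{ds_j}{2s_j}\,e^{-s_ju-\mu^2/4s_j}.
$$
In the term of order $m$ we set $s=s_0+\dots+s_m$ and $s_j=sv_j$. This gives
\begin{equation}
f_\pm(u)=\int_0^\infty\!ds\,w_\pm(s)e^{-su},\qquad w_\pm(s)=\frac{s^{\nu_\pm-1}}{\Gamma(\nu_\pm)}\int\!dy\,\rho_\pm(y)\,e^{-y/4s},
\label{w}
\end{equation}
where $\rho_\pm$ are the following measures on $y\ge0$:
\begin{multline}
\rho_\pm(y)=\delta(y)+\sum_{m\ge1}\frac{(\pm1/4)^m}{m!}\int\limits_{v_j>0,\ \sum v_j<1}\prod_{j=1}^m\frac{dv_j}{v_j}\\
\times\Big(1-\sum_jv_j\Big)^{\nu_\pm-1}\delta\Big(y-\sum_j\frac{\mu^2}{v_j}\Big).
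\label{rho}
\end{multline}
The interchanges are allowed, because with all signs made positive the sum is $u^{-\nu_\pm}e^{K_0/2}$, which is finite.

Since $\sum_j1/v_j\ge m^2$, the $m$-th term starts at the $m$-boson threshold $y=m^2\mu^2$. Thus the sum (\ref{rho}) is finite at each $y$. For $y<4\mu^2$, for example,
$$
\rho_\pm(y)=\delta(y)\pm\frac{\Theta(y-\mu^2)}{4y}\Big(1-\frac{\mu^2}{y}\Big)^{\nu_\pm-1}.
$$

\subsection{Calculation of the $2n$-fermion function}

We introduce one parameter $s_\ell$ for each line, set $x_N=0$, and write $\sum_\ell s_\ell x_\ell^2=\sum_{i,j<N}L_{ij}\,x_i\cdot x_j$. For a set $I$ of legs, let $U_I$ be the sum of $\prod_{\ell\in T}s_\ell$ over all trees $T$ with vertex set $I$. For a single leg $U_I=1$, and for the set of all legs we write $U$.

From now on $I$ runs over the nonempty subsets of $\{1,\dots,N-1\}$, and $I^c$ is its complement among all $N$ legs. The matrix-tree theorem~\cite{naka,chaiken} states that
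$$
\det L=U,\qquad (L^{-1})_{ij}=\sum_{I\ni i,j}\tau_I,\qquad \tau_I=\frac{U_IU_{I^c}}{U}.
$$
Let $P_I=\sum_{i\in I}p_i$. For $\ell=(ij)$ let $\sigma_{I\ell}=1_I(i)-1_I(j)$, where $1_I$ is the indicator of $I$. Define
\begin{equation}
Q=\sum_I\tau_IP_I^2,\qquad V_\ell=\sum_I\tau_I\sigma_{I\ell}P_I,\qquad R_{\ell\ell'}=\sum_I\tau_I\sigma_{I\ell}\sigma_{I\ell'} .
\label{qvr}
\end{equation}
Completing the square, we find
$$
\int\prod_{j<N}d^2x_j\;{\cal P}(x)\,e^{-i\sum p_jx_j-\sum s_\ell x_\ell^2}=\frac{\pi^{N-1}}{U}\,{\cal N}(s,p)\,e^{-Q/4}.
$$
The numerator ${\cal N}$ is given by Wick's rule. One sums over all ways of pairing some of the factors $x^+$ in ${\cal P}$ with factors $x^-$. A pair $x_\ell^+x_{\ell'}^-$ is replaced by $R_{\ell\ell'}$, and an unpaired $x_\ell^\pm$ by $-\frac i2V_\ell^\pm$. We arrive at
\begin{equation}
\boxed{\ \widetilde G_N(p)=\pi^{N-1}C_{nk}\int_0^\infty\prod_\ell ds_\ell\,w_\ell(s_\ell)\;\frac{{\cal N}(s,p)}{U(s)}\;e^{-Q(s,p)/4}\ }
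\label{main}
\end{equation}

It remains to justify the order of integration. The bounds (\ref{wb}) of the appendix give $\int ds\,|w_\pm|e^{-su}\le{\rm const}\cdot f_\pm(u)$, and $|G_N|$ is integrable against any Schwartz function. By Fubini's theorem, (\ref{main}) holds for the whole tempered distribution, provided the momenta are smeared first.

Momenta are called {\it nonexceptional} if all $P_I\ne0$. The appendix shows that there the integral converges absolutely and locally uniformly, separately for each monomial in the momenta contained in ${\cal N}$. A second use of Fubini's theorem then removes the smearing.

\medskip\noindent{\bf Result 2.} {\it For every $n$ and in every instanton sector, the admissible solution of (\ref{dsp}) is (\ref{main}), with the weights (\ref{w}), (\ref{rho}). At nonexceptional Euclidean momenta the integral converges absolutely, without any regulator or subtraction.}\medskip

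The disconnected parts are supported at exceptional momenta, so elsewhere (\ref{main}) is the connected function.

\subsection{Nakanishi representation}

The coefficient of a monomial in (\ref{main}) is a function $\Phi(t)$ of the invariants $t_I=P_I^2$, which we may treat as independent. It is holomorphic for ${\rm Re}\,t_I>0$.

The substitution $s_\ell\to\lambda s_\ell$, $\lambda>0$, produces a power of $\lambda$ and replaces $w_\ell(s_\ell)$ by $w_\ell(\lambda s_\ell)$ and $t_I$ by $t_I/\lambda$. By the appendix, the new expression is holomorphic on the connected set ${\rm Re}\,\lambda>0$, ${\rm Re}(t_I/\lambda)>0$. Its $\lambda$-derivative vanishes for real $\lambda$, and hence everywhere. For a given $t$ the allowed $\lambda$ form a convex set. Thus $\Phi$ has a single-valued continuation to
\begin{equation}
{\cal D}=\bigcup_{|\varphi|<\pi/2}\big\{t:\ {\rm Re}(e^{-i\varphi}t_I)>0\ \text{for all }I\big\}.
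\end{equation}

This domain contains the whole path of the Wick rotation. Indeed, if $p_i^0=e^{-i\vartheta}E_i$ with real energies $E_i$ and $0\le\vartheta<\pi/2$, then
$$
{\rm Re}(e^{i\vartheta}P_I^2)=\cos\vartheta\,\big[E_I^2+(P_I^1)^2\big],
$$
which is positive for nonexceptional momenta. The Feynman prescription is the boundary value at $\vartheta=\pi/2$. We make no pointwise claim on the boundary itself.

The continuation can be made explicit. Insert (\ref{w}) in (\ref{main}) and put $s_\ell=\lambda\alpha_\ell$ with $\sum\alpha_\ell=1$. Let ${\cal N}_j$ be the part of ${\cal N}$ of degree $j$ in the momenta. It is homogeneous in $s$ of degree $-(j+\sum d_\ell)/2$, while $U$ has degree $N-1$. By (\ref{ab}), the $\lambda$-integral has the form $\int d\lambda\,\lambda^{-\omega_j-1}e^{-X/4\lambda}=\Gamma(\omega_j)(4/X)^{\omega_j}$, with
$$
\omega_j=\frac{7n-4+2j}{4}.
$$
We obtain
\begin{multline}
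\widetilde G_N=\pi^{N-1}C_{nk}\sum_j4^{\omega_j}\Gamma(\omega_j)\int\prod_\ell\frac{d\alpha_\ell\,\alpha_\ell^{\nu_\ell-1}\,dy_\ell\,\rho_\ell(y_\ell)}{\Gamma(\nu_\ell)}\\
\times\frac{\delta(1-\sum\alpha_\ell)\;{\cal N}_j(\alpha,p)}{U(\alpha)\big[\sum_I\tau_I(\alpha)P_I^2+\sum_\ell y_\ell/\alpha_\ell\big]^{\omega_j}} .
\label{nak}
\end{multline}

For $n\le3$ the appendix proves that (\ref{main}) still converges when $\rho_\pm$ are replaced by $|\rho_\pm|$. This justifies (\ref{nak}) for ${\rm Re}\,t_I>0$. On compact subsets of ${\cal D}$ the modulus of the bracket is at least a constant times $\sum\tau_I+\sum y_\ell/\alpha_\ell$. Hence (\ref{nak}) converges absolutely and is holomorphic on all of ${\cal D}$.

For general $n$ the same argument applies after a factor $\exp(-\xi\sum y_\ell/4)$, $\xi>0$, is inserted. The appendix shows that the limit $\xi\to0$ gives back $\widetilde G_N$.

Finally, introduce $z_I=\tau_I/\sum_J\tau_J$ and $m^2=(\sum_\ell y_\ell/\alpha_\ell)/\sum_J\tau_J$, and integrate over the remaining variables.

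\medskip\noindent{\bf Result 3.} {\it All the coefficient functions of $\widetilde G_N$ are holomorphic in ${\cal D}$. For the 2-, 4- and 6-fermion functions they have there the absolutely convergent Nakanishi representation}
$$
\Phi(t)=\int\frac{d\phi(z,m^2)}{\big(\sum_Iz_It_I+m^2\big)^{\omega_j}},\qquad z_I\ge0,\quad\sum_Iz_I=1,\quad m^2\ge0,
$$
{\it with the measure $\phi$ given by (\ref{nak}). For more legs (\ref{nak}) holds as the limit $\xi\to0$.}

\subsection{Propagator and 4-fermion function}

For $n=1$ there is one line, and (\ref{nak}) reduces to
\begin{align}
\langle\psi_\pm\psi_\pm^*\rangle(p)&=-ip^\mp\sqrt{2M}\,\frac{\Gamma(5/4)}{\Gamma(3/4)}\int\frac{dy\,\rho_+(y)}{(p^2+y)^{5/4}},\nonumber\\
\langle\psi_\pm\psi_\mp^*\rangle(p)&=c_{\pm1}\sqrt{2M}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\int\frac{dy\,\rho_-(y)}{(p^2+y)^{3/4}}.
\label{prop}
\end{align}
The terms with $\delta(y)$ reproduce the known infrared powers~\cite{stam,r08}. The 2-photon-2-fermion function of Ref.~\cite{rn} and the Bethe-Salpeter amplitude of Ref.~\cite{r07} are combinations of propagators at shifted momenta. They are therefore also made explicit by (\ref{prop}).

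For $\langle\psi_{\chi_1}\psi_{\chi_2}\psi^*_{\chi_3}\psi^*_{\chi_4}\rangle$ the lines are the edges of a tetrahedron. Then $U$ is the sum over its 16 spanning trees, $\omega_j=(5+j)/2$, and
\begin{equation*}
UQ=\sum_{j=1}^4U_{\{j\}^c}\,p_j^2+s_{12}s_{34}(p_1+p_2)^2+s_{13}s_{24}(p_1+p_3)^2+s_{14}s_{23}(p_2+p_3)^2 ,
\end{equation*}
where $U_{\{4\}^c}=s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23}$, and similarly for the other legs. The remaining data are:
$$
\begin{array}{c|c|c|c}
\chi_1\chi_2\chi_3\chi_4&\ k\ &\text{lines carrying }w_+&{\cal P}\\ \hline
++++&0&13,14,23,24&x_{12}^+x_{34}^+x_{13}^-x_{14}^-x_{23}^-x_{24}^-\\
+-+-&0&12,13,24,34&-x_{12}^+x_{12}^-x_{34}^+x_{34}^-x_{13}^-x_{24}^+\\
+++-&1&13,23,34&x_{12}^+x_{13}^-x_{23}^-x_{34}^+x_{34}^-\\
++--&2&\text{none}&x_{12}^+x_{34}^-
\end{array}
$$
All other lines carry $w_-$. The other components follow from antisymmetry and from reversing all chiralities, which exchanges $x^+\leftrightarrow x^-$ and $c_k\leftrightarrow c_{-k}$.

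The first two rows, inserted in (\ref{main}), solve the equation of Ref.~\cite{rn}. The last row is the shortest example of the rule for ${\cal N}$:
$$
\widetilde G_4=-\frac{\pi Mc_2}{4}\int\prod_\ell ds_\ell\,w_-(s_\ell)\left[\frac{s_{13}s_{24}-s_{14}s_{23}}{U}-\frac{V_{12}^+V_{34}^-}{4}\right]\frac{e^{-Q/4}}{U}.
$$

\section{Singularities of the Green functions}\label{s4}

We now study the two singularities of most interest: the one at vanishing momenta and the one on the mass shell of the Schwinger boson.

\subsection{Infrared limit}

Let $J(p;\mu)$ be the integral in (\ref{main}). Let $J^0(p)$ be the same integral with the weights $w^0_\pm=s^{\nu_\pm-1}/\Gamma(\nu_\pm)$, that is, with $\rho_\pm=\delta(y)$. Rescaling $s$ and using (\ref{ab}), we get
$$
J(\lambda p;\mu)=\lambda^{2-7n/2}J(p;\mu/\lambda).
$$
The appendix proves that $J(p;\mu)-J^0(p)=O(\mu^{-3/2})$ as $\mu\to\infty$. Hence, for $\lambda\to0$,
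\begin{equation}
\widetilde G_N(\lambda p)=\pi^{N-1}C_{nk}\,\lambda^{2-7n/2}\big[J^0(p)+O(\lambda^{3/2})\big].
\label{ir}
\end{equation}

This fixes the exponent only if $J^0$ does not vanish. That is not automatic: the free 4-fermion function, for instance, is zero at all nonexceptional momenta.

Up to a constant, $J^0$ is the transform of $G^0={\cal P}\prod(x_\ell^2)^{-\nu_\ell}$. The modulus of $G^0$ is $\prod|x_{ij}|^{q_iq_j/2}$, the square root of the modulus of a Cauchy determinant, so $G^0$ is locally integrable and tempered. Suppose that $J^0\equiv0$. The transform of $G^0$ is then supported on the planes $P_I=0$, and a sufficiently high power of $\prod_IP_I^-$ annihilates it.

In coordinate space this means that a product of operators $\partial_I=\sum_{i\in I}\partial/\partial x_i^+$ annihilates $G^0$. It then annihilates the locally holomorphic factor of $G^0$,
$$
\prod_{i<j}(x_{ij}^+)^{\gamma_{ij}},\qquad \gamma_{ij}\equiv-\epsilon_i\epsilon_j/4\pmod1 .
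$$

Let two points with noninteger exponent $\gamma$ approach each other, and let $z$ be their difference. The function becomes $z^\gamma(F_0+zF_1+\dots)$. Here $F_0$ is a product of the same kind for the fused configuration, in which exponents and axial charges have been added. Each $\partial_I$ that separates the two points contains $\pm\partial_z$. If there are $m$ such operators, the coefficient of $z^{\gamma-m}$ is $\pm\gamma(\gamma-1)\cdots(\gamma-m+1)$ times the remaining operators acting on $F_0$. The remaining operators must therefore annihilate $F_0$.

This step is allowed whenever the product of the two axial charges is not divisible by 4. The numbers $n\pm k$ have equal parity, so we can set two legs aside and fuse the rest into pairs of charge $\pm2$. We attach these pairs one by one to the first leg set aside, whose charge stays odd, and then attach the second leg. Every step is allowed. At the end the function is a nonzero constant and no operator is left, which is a contradiction.

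Thus $J^0\not\equiv0$. It is real analytic on the set of nonexceptional momenta, which is connected, so it is nonzero on an open dense subset.

\medskip\noindent{\bf Result 4.} {\it Eq.~(\ref{ir}) holds locally uniformly in nonexceptional momenta. Every component with $c_k\neq0$ has, for generic momenta, the exact infrared exponent $2-7n/2$.}\medskip

In a $\theta$-vacuum, therefore, no instanton sector is suppressed at low momenta. All sixteen components of the 4-fermion function grow as $\lambda^{-5}$.

\subsection{Schwinger boson pole}

As in Refs.~\cite{rn,r07}, we keep the relative coordinates fixed and transform (\ref{clu}) over $Z$ with $e^{-iPZ}$. We assume that the differences $x_{ij}$, $i\in A$, $j\in B$, are distinct, so that the function is locally integrable in $Z$. We take $P=\lambda\hat e$, with $\hat e$ a real unit vector. The variable $\lambda$ is continued from the positive axis, through the region ${\rm Re}\,\lambda>0$, $0\le{\rm Im}\,\lambda<\mu$, to $\lambda=im$.

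Fix $R>\max|x_{ij}|$ and write the $Z$-dependent part of (\ref{clu}) as
\begin{equation}
1+(\Lambda-1)\,\Theta(|Z|-R)-\tfrac12\sum_{i\in A,\,j\in B}\epsilon_i\epsilon_jK_0(\mu|Z+x_{ij}|)+H(Z).
\label{split}
\end{equation}
The first term contributes only at $P=0$.

In the second term we use (\ref{lam}). Apart from a constant of modulus $2\pi$, a monomial of degree $d=a+b$ has the transform
$$
\lambda^{d-2}\int_{\lambda R}^\infty dv\,v^{1-d}J_{|a-b|}(v),
$$
with the Bessel function $J_{|a-b|}$. This is holomorphic for $|\arg\lambda|<\pi$. We integrate along the arc $|v|=|\lambda|R$ and then along the real axis, and use $|J_{|a-b|}(v)|\le e^{|{\rm Im}\,v|}$. For $d\ge3$ this gives the bound $R^{2-d}(1+\pi e^{|\lambda|R})$. The series of transforms thus converges locally uniformly, and it is regular at $\lambda=i\mu$.

The remainder $H$ is locally integrable and is $O(|Z|^{-3/2}e^{-\mu|Z|})$ at infinity. Its transform is holomorphic for $|{\rm Im}\,\lambda|<\mu$. At $\lambda=im$, with $m$ near $\mu$, the angular integral of the exponential is $O(r^{-1/2}e^{mr})$, where $r=|Z|$. The transform is therefore bounded by a constant times $1+\int_R^\infty dr\,r^{-1}e^{-(\mu-m)r}$, which grows only logarithmically as $m\to\mu$.

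The pole thus comes from the third term alone. Its transform is elementary, and we obtain the following.

\medskip\noindent{\bf Result 5.} {\it For any two neutral groups of legs, as $m\to\mu$ the transform of (\ref{clu}) is}
\begin{equation}
-c_{k+k'}\frac{\Phi_A(P)\,\Phi_B(-P)}{P^2+\mu^2}+O\big(|\ln(1-m/\mu)|\big),\qquad\Phi_A(P)=\sqrt\pi\,g_A\sum_{i\in A}\epsilon_ie^{iPx_i}.
\label{pole}
\end{equation}
{\it In a $\theta$-vacuum $c_{k+k'}=c_kc_{k'}$, and the residue factorizes, in all spinor components, into the amplitudes $c_k\Phi_A$ and $c_{k'}\Phi_B$.}\medskip

Let us compare this with the earlier results for $A=\{1,3\}$, $B=\{2,4\}$. The components with $k=k'=0$ give the product of sines found in Ref.~\cite{rn}. The zero-instanton function, however, also has components with $k=-k'=\pm1$. They come from the exchange terms, in which the propagators join 1 to 4 and 2 to 3. Up to a sign and a reversal of chiralities they equal
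$$
\frac{\exp\frac12\big[h(x_{14})+h(x_{23})+h(x_{12})+h(x_{34})-h(x_{13})-h(x_{24})\big]}{(2\pi)^2\,x_{14}^+x_{23}^-}.
$$

In Refs.~\cite{rn,r07} these terms were dropped, as contributing only to the crossed channel. But the exponential grows as $Z^2$ and cancels the decay of the two propagators, so they do contain the pole. The nonfactorizable term reported in Ref.~\cite{r07} has the spinor structure $(1\mp\gamma^5)\otimes(1\pm\gamma^5)$, which is that of precisely these components. By (\ref{pole}) it is absent from the complete function. For two legs, $c_k\Phi_A$ agrees up to phase conventions with the Bethe-Salpeter amplitude of Ref.~\cite{r07}, and the logarithmic branch point found there is compatible with our remainder.

\section{Summary}

In Section~\ref{s2} we extended the selfconsistent equation of Ref.~\cite{rn} to any number of fermion legs and found all its admissible solutions. There is one integration constant for each nonzero instanton number. The cluster property and the reality of the condensate reduce these constants to the angle $\theta$.

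In Section~\ref{s3} we obtained the solutions in momentum space. Each is one parametric integral, (\ref{main}), whose weights are the same two functions that describe the propagator. The answer is an integral with explicit ingredients, and we do not claim that it reduces to standard special functions. It gives the analytic continuation in the momenta and a Nakanishi representation that includes the instanton contributions. The representation converges absolutely for up to six legs, and beyond that it holds with a convergence factor.

In Section~\ref{s4} we determined the infrared exponent of every component and bounded the correction. We also showed that the residue at the Schwinger boson pole factorizes in the $\theta$-vacuum once the exchange terms are kept. All the results refer to the massless one-flavour model in the Landau gauge.

\appendix
\section{Convergence of the parametric integrals}

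We choose the unit of mass so that $\mu\ge1$. The constants $C$ and $c$ below do not depend on $\mu$.

\subsection{Bounds on the weights}

In a sector $|\arg u|\le\pi-\delta$, the function $K_0(\mu\sqrt u)$ is exponentially small for large $|\mu^2u|$. For small $|\mu^2u|$ it equals $-\ln(M\sqrt u)+O(|\mu^2u|^{1/2})$. Throughout the sector we therefore have
\begin{gather*}
|e^{-K_0/2}|\le C,\qquad |e^{K_0/2}|\le C(1+|\mu^2u|^{-1/4}),\\
|f_--\sqrt M|\le C\mu^{3/2}|u|^{1/2},\qquad|e^{\pm K_0/2}-1|\le C|\mu^2u|^{-1}.
\end{gather*}

Let $|\arg s|\le\varphi_0<\pi/2-\delta$. We invert the Laplace transform (\ref{w}) by integrating $e^{su}f(u)/2\pi i$ along the rays $\arg u=\pm(\pi-\delta)$, joined by the arc $|u|=1/|s|$. A constant integrates to zero, and a bound $|u|^{-a}$ on $f$ gives a bound $C|s|^{a-1}$ on the integral. Hence
\begin{equation}
\Big|\frac{w_-}{w_-^0}\Big|\le C\min\Big(1,\frac{\mu^2}{|s|}\Big)^{3/4},\quad
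\Big|\frac{w_+}{w_+^0}\Big|\le C\max\Big(1,\frac{|s|}{\mu^2}\Big)^{1/4},\quad
\Big|\frac{w_\pm}{w_\pm^0}-1\Big|\le \frac{C|s|}{\mu^2}.
\label{wb}
\end{equation}
Let $\bar w_\pm$ be the weights obtained by taking all the terms of (\ref{rho}) with a plus sign. They are the inverse transforms of $u^{-\nu_\pm}e^{K_0/2}$, so both ratios $\bar w_\pm/w^0_\pm$ obey the middle bound.

\subsection{Power counting}

Let $W_\ell$ be any weights which, at $s=r^{-2}$, satisfy
\begin{equation}
s|W_\ell(s)|+\int_0^s|W_\ell(s')|\,ds'\le C\,r^{-d_\ell}\phi_\ell(r),\qquad\phi_\ell(r)=\exp\int_1^r\gamma_\ell(r')\frac{dr'}{r'},
\label{h1}
\end{equation}
with $|\gamma_\ell|\le1$. Assume that for every set $S$ of at least two legs
\begin{equation}
\sum_{\ell\subset S}\gamma_\ell(r)\ge-(|S|-1)\,\kappa(r),\qquad0\le\kappa(r)\le\tfrac95 .
\label{h2}
\end{equation}
We estimate (\ref{main}) with these weights, for one coefficient of ${\cal N}$ and for ${\rm Re}\,t_I\ge t_0>0$. The method is a version of Hepp's sector decomposition~\cite{hepp}.

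Divide the integration region according to the spanning tree $T$ that maximizes $\prod_{\ell\in T}s_\ell$. For $\ell\in T$ put $r_\ell=s_\ell^{-1/2}$, and let $r_*$ be the largest of these. For any line, let $\hat r_\ell$ be the largest $r$ on the path in $T$ joining its ends. The maximality of $T$ implies $s_\ell\le\hat r_\ell^{-2}$, since otherwise an exchange of lines would improve $T$. We need four bounds.

(a) $U^{-1}\le\prod_{\ell\in T}r_\ell^2$, because $T$ is one of the trees in $U$.

(b) The number $R_{\ell\ell}$ is the maximum of $X_\ell^2/\sum_{\ell'}s_{\ell'}X_{\ell'}^2$ over real $X_1,\dots,X_N$, where $X_{(ij)}=X_i-X_j$. The Schwarz inequality along the path in $T$ gives $R_{\ell\ell}\le N\hat r_\ell^2$. Since the matrix $R$ is positive semidefinite, $|R_{\ell\ell'}|\le N\hat r_\ell\hat r_{\ell'}$. Moreover $V_\ell=\sum_{j<N}R_{\ell,(jN)}\,p_j$. Every coefficient of ${\cal N}$ is therefore bounded by $C(1+r_*)^C\prod_\ell\hat r_\ell^{d_\ell}$.

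(c) Remove from $T$ the line $\ell_*$ with $r=r_*$, and take for $X$ the indicator of one of the two components. All the lines between the components have $s\le r_*^{-2}$. Hence $\sum_I\tau_I\ge R_{\ell_*\ell_*}\ge r_*^2/N^2$, and $|e^{-Q/4}|\le\exp(-t_0r_*^2/4N^2)$.

(d) By the definition of $\phi_\ell$,
$$
\ln\prod_\ell\phi_\ell(\hat r_\ell)=-\int_0^1\frac{dr}{r}\sum_{\hat r_\ell\le r}\gamma_\ell(r)+\int_1^\infty\frac{dr}{r}\sum_{\hat r_\ell>r}\gamma_\ell(r).
$$
The second term is at most $C\ln(1+r_*)$. The lines with $\hat r_\ell\le r$ are exactly those inside the components $S$ of the forest $\{\ell\in T:r_\ell\le r\}$. This forest has $\sum_S(|S|-1)$ lines, so (\ref{h2}) gives
$$
\prod_\ell\phi_\ell(\hat r_\ell)\le(1+r_*)^C\prod_{\ell\in T}Y(r_\ell),\qquad Y(r)=\exp\int_{\min(r,1)}^1\kappa(r')\frac{dr'}{r'} .
$$

Now integrate the parameters outside $T$ over $0<s_\ell\le\hat r_\ell^{-2}$, using the integral in (\ref{h1}). For the lines of $T$ use the pointwise part of (\ref{h1}). By (a)--(d), what remains is bounded by
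\begin{equation}
C\prod_{\ell\in T}Y(r_\ell)\,e^{-cr_\ell^2}\,r_\ell\,dr_\ell .
\label{maj}
\end{equation}
This is integrable, since $Y(r)\le\max(1,r^{-9/5})$.

\subsection{Applications}

{\it Eq.~(\ref{main}) and its continuation.} Take $W_\ell(s)=w_\ell(\lambda s)$, with $\lambda$ in a compact subset of the right half plane. By (\ref{wb}) and (\ref{ab}), condition (\ref{h1}) holds with $\gamma_\ell=b_\ell$ for $r>1/\mu$ and $\gamma_\ell=a_\ell$ for $r<1/\mu$. Let $q_\pm$ be the total electric charge of the legs of chirality $\pm$ in $S$. Then, for $|S|\ge2$,
$$
\sum_{\ell\subset S}b_\ell=\frac{(q_++q_-)^2-|S|}{4}\ge-\frac{|S|-1}{2},\qquad
\sum_{\ell\subset S}a_\ell=\frac{q_+^2+q_-^2-|S|}{2}\ge-(|S|-1).
$$
Thus (\ref{h2}) holds with $\kappa=\frac12$ for $r>1/\mu$ and $\kappa=1$ for $r<1/\mu$. The same estimate applies to the majorants in (\ref{wb}), so the convergence is dominated, and the integral is holomorphic in $\lambda$ and $t$. For the weights $w^0$ we have $\gamma_\ell=b_\ell$ and $\kappa=\frac12$ at all $r$.

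{\it Eq.~(\ref{nak}) for $n\le3$.} Take $W=\bar w$. For $r>1/\mu$ nothing changes. For $r<1/\mu$ we have $\gamma_\ell=b_\ell-\frac12$, which is $-1$ for opposite electric charges and $0$ for equal ones. If $S$ contains $m_1$ fields $\psi$ and $m_2$ fields $\psi^*$, the sum in (\ref{h2}) is $-m_1m_2$. For $m_1,m_2\le3$ and $m_1+m_2\ge2$ one has $m_1m_2\le\frac95(m_1+m_2-1)$, as required.

{\it Eq.~(\ref{nak}) for all $n$.} At fixed $\xi>0$ the measures $|\rho_\pm|e^{-\xi y/4}$ are finite. The weights formed with them are bounded by a multiple of $w^0_\pm$, and the integral converges absolutely.

The convergence factor replaces the ratio $w/w^0$ at $s$ by its value at $s'$, where $1/s'=1/s+\xi$. Here $|\arg s'|\le|\arg s|$, and $|s'|$ lies within a factor 2 of $\min(|s|,1/\xi)$. Let $\xi<\mu^{-2}$. By (\ref{wb}), condition (\ref{h1}) holds with a constant independent of $\xi$ if we take $\gamma_\ell=a_\ell$ for $\sqrt\xi<r<1/\mu$ and $\gamma_\ell=b_\ell$ otherwise. So (\ref{maj}) holds uniformly in $\xi$, with $\kappa=1$.

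At fixed tree parameters the other $s_\ell$ lie in a bounded region, where the weights are bounded by a multiple of $|w^0|$ uniformly in $\xi$. Dominated convergence, applied first to these parameters and then to the tree parameters, gives the limit $\xi\to0$.

{\it The remainder in (\ref{ir}).} Let $r_0$ be the smallest $r_\ell$ in $T$, so that $r_0^{-2}$ is the largest of all the $s_\ell$. For both $w$ and $w^0$ we have $Y(r)\le\max(1,r^{-1/2})\max(1,(\mu r)^{-1/2})$. By (\ref{maj}), the region $r_0<1/\mu$ contributes to each of $J$ and $J^0$ at most
$$
C\int_0^{1/\mu}r\,dr\;r^{-1/2}(\mu r)^{-1/2}=C\mu^{-3/2}.
$$
In the region $r_0\ge1/\mu$ all $s_\ell\le\mu^2$, and (\ref{wb}) gives $|\prod w_\ell-\prod w_\ell^0|\le C(\mu r_0)^{-2}\prod w_\ell^0$. This region contributes to $J-J^0$ at most
$$
C\int_{1/\mu}^\infty r\,dr\,\max(1,r^{-1/2})\,(\mu r)^{-2}e^{-cr^2}\le C\mu^{-3/2}.
$$
Hence $J(p;\mu)-J^0(p)=O(\mu^{-3/2})$, locally uniformly in nonexceptional momenta.

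\begin{thebibliography}{99}
\bibitem{schw} J. Schwinger, Phys. Rev. {\bf 128}, 2425 (1962).
\bibitem{cks} A. Casher, J. Kogut and L. Susskind, Phys. Rev. D {\bf 10}, 732 (1974).
\bibitem{ls} J. H. Lowenstein and J. A. Swieca, Ann. Phys. (N.Y.) {\bf 68}, 172 (1971).
\bibitem{avs} R. Alkofer and L. von Smekal, Phys. Rep. {\bf 353}, 281 (2001), hep-ph/0007355.
\bibitem{naka} N. Nakanishi, {\it Graph Theory and Feynman Integrals} (Gordon and Breach, New York, 1971).
\bibitem{nir} For instance V. \v{S}auli, arXiv:1909.03043; C. Mezrag and G. Salm\`e, arXiv:2006.15947.
\bibitem{bc} K. Bardakci and M. Crescimanno, Nucl. Phys. B {\bf 313}, 269 (1989).
\bibitem{ssz} J. V. Steele, A. Subramanian and I. Zahed, hep-th/9503220.
\bibitem{adam2} C. Adam, {\it Perturbative solution of the Schwinger model}, hep-ph/9601228.
\bibitem{adam1} C. Adam, {\it The Dyson-Schwinger equation for a model with instantons -- the Schwinger model}, hep-ph/9501273.
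\bibitem{rn} T. Rado\.zycki and J. M. Namys{\l}owski, {\it Four-point Green functions in the Schwinger Model}, hep-th/9809129.
\bibitem{r99} T. Rado\.zycki, {\it Schwinger Model Green functions with topological effects}, hep-th/9811206.
\bibitem{stam} K. Stam, J. Phys. G {\bf 9}, L229 (1983).
\bibitem{r08} T. Rado\.zycki, {\it Instantons and the infrared behavior of the fermion propagator in the Schwinger Model}, arXiv:0801.4399.
\bibitem{r07} T. Rado\.zycki, {\it Instanton modifications of the bound state singularity in the Schwinger Model}, hep-th/0701222.
\bibitem{r14} T. Rado\.zycki, {\it Relative energy dependence of the Bethe-Salpeter amplitude in two-dimensional massless QED}, arXiv:1405.7810.
\bibitem{simplex} A. Bzowski, P. McFadden and K. Skenderis, Phys. Rev. Lett. {\bf 124}, 131602 (2020); F. Caloro and P. McFadden, arXiv:2212.03887.
\bibitem{chaiken} S. Chaiken, SIAM J. Alg. Disc. Meth. {\bf 3}, 319 (1982).
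\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 2}, 301 (1966).
\end{thebibliography}
\end{document}
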